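\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\SSS}{\mathcal S}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Elliptic Islands on Elongated Elliptical Stadia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{AMS subject classification: 37C83, 37E40, 37J40}

\begin{abstract}
Consider the billiard on the stadium made of two half-ellipses with semi-axes
$a$ and $1$ and two segments of length $2h$. A conjecture of Bunimovich predicts
an elliptic island whenever $a>\sqrt2$ and $h>0$.

We prove the conjecture for every $h>0$ when $a\ge4$. For each of the remaining
values of $a$ we prove that an island exists for all but finitely many $h$.

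We also show that each pantographic orbit is stable on its whole interval of
ellipticity, apart from finitely many values of $h$.

The tools are the integrability of the elliptical billiard, an explicit formula
for the first Birkhoff coefficient, and Moser's Twist Theorem.
\end{abstract}

\section{Introduction}

Cut an ellipse with semi-axes $a>1$ and $1$ along its minor axis and insert a
rectangle of length $2h$ between the two halves. The resulting table is the
elliptical stadium. A particle reflected elastically at its boundary defines the
billiard map $T_{a,h}$. This map preserves a smooth measure and is analytic along
trajectories that avoid the four junctions.

By an \emph{elliptic island} we mean a closed topological disc in phase space
which is invariant under a power of $T_{a,h}$, analytic near the disc, and whose
boundary has irrational rotation number. An island contains a periodic point, has
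positive measure, and prevents ergodicity. We call a periodic orbit \emph{stable}
if it is surrounded by arbitrarily small islands.

For $a<\sqrt2$ and large $h$, Donnay \cite{don} proved that the Lyapunov
exponents do not vanish. Explicit chaotic regions with $a$ close to $1$ were
obtained in \cite{mop,dm}. Canale, Markarian, Oliffson Kamphorst and Pinto de
Carvalho \cite{cmop} studied the pantographic orbits, which hit each half-ellipse
twice, and showed that one of them is elliptic for $h$ below a bound $H(a)$.

For $a>\sqrt2$ the half-ellipse is not absolutely focusing. Bunimovich's
conjecture \cite{bun}, as formulated in \cite{op}, is that there is then a stable
periodic orbit for every $h>0$. Oliffson Kamphorst and Pinto de Carvalho \cite{op}
proved that each pantographic orbit has an island for at least countably many $h$
in its interval of ellipticity. They deduced that islands occur for arbitrarily
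large $h$. They also observed that, for $a$ away from $\sqrt2$, these intervals
are separated by gaps in which all pantographic orbits are hyperbolic.

Bunimovich and Grigo later produced stable orbits from non absolutely focusing
arcs, on specially designed tables \cite{bg1} and on $C^2$ smoothings of the
circular stadium \cite{bg2}. They obtain elliptic orbits for lengths in a periodic
sequence of intervals and, for an open set of smoothings, stable orbits for all
lengths. To our knowledge the gaps had not been closed for the elliptical stadium.

In this work we prove the conjecture for $a\ge4$ and all $h>0$
(Theorem~\ref{t:four}). For every $a\ge\sqrt2$ we prove that there is an island
for all but finitely many $h>0$ (Theorem~\ref{t:all}). For the pantographic orbits
themselves we replace ``at least countably many $h$'' by ``all but finitely many
$h$'' (Theorem~\ref{t:pan}). We do not obtain the full conjecture: for
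$\sqrt2<a<4$, finitely many lengths may remain undecided.

As in \cite{op,bg1,bg2}, we look for orbits near a beam that enters and leaves the
curved part as a parallel beam, and we try to make the resulting intervals of $h$
overlap. The new point is to let the number $k$ of impacts on a half-ellipse grow
with $a$. The ellipse has a hyperbolic caustic of $2k$-periodic orbits when $a$
exceeds
\[
a_k=1/\sin\frac{\pi}{2k}\qquad(a_2=\sqrt2,\ a_3=2,\ a_4=2.613\ldots,\ a_6=3.863\ldots),
\]
see \cite{mop,cmop}. We work near the caustic with the largest such $k$.

\section{Symmetric and shifted orbits: existence and ellipticity}

Put $c=\sqrt{a^2-1}$. We record the particle when it crosses one of the two minor
axes towards the adjacent half-ellipse. Using the symmetries of the table, we
always assume that it moves to the right and upwards. Let $y=cx$ be its height and
$\phi\in(0,\pi/2)$ the angle of its velocity with the vertical. We write
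\[
p=\cos\phi,\quad S=\sin^2\phi,\quad u=\cot\phi,\quad f=\sin\phi\cos\phi,\quad
e=(1+x^2)S,\quad \kappa=\sqrt{1-e}.
\]
The function $e$ is the first integral of the elliptical billiard. We only use
$e<1$, which corresponds to hyperbolic caustics. Let $K,E$ be the complete
elliptic integrals with parameter $e$. Jacobi's functions have the same parameter.
Define
\[
\sigma(x,e)=\int_0^{\arctan x}\frac{d\vartheta}{\sqrt{1-e\cos^2\vartheta}},\qquad
\sigma_1=\sigma(1/c,e),\qquad \Gamma_k(e)=k\sigma_1-K .
\]
Thus $x=\kappa\operatorname{sc}\sigma$ and $\sigma_x=1/((1+x^2)p)$.

\begin{lemma}\label{l:cap}
Let $|x|,|\tilde x|<1/c$. A particle entering at $(x,\phi)$ leaves after exactly
$k$ impacts, at height $-c\tilde x$ and with angle $\tilde\phi$ (normalized as
above), if and only if
\[
(1+\tilde x^2)\sin^2\tilde\phi=e,\qquad \sigma(x,e)+\sigma(\tilde x,e)=2\Gamma_k(e).
\]
\end{lemma}

\begin{proof}
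Use the elliptic coordinates $c(\sqrt{1+x^2}\sin\xi,\,x\cos\xi)$, with
$|x|\le1/c$ and $0\le\xi\le\pi/2$. After a change of time the motion separates, as
is classical:
\[
\dot\xi^2=e-\sin^2\xi,\qquad \dot x^2=(1+x^2)(1+x^2-e).
\]
Impacts reverse $\dot x$ at $x=\pm1/c$. The particle returns to $\xi=0$ after time
$2K$, while $\sigma(x,e)$ moves with unit speed back and forth in
$[-\sigma_1,\sigma_1]$.
\end{proof}

Equivalently, the exit point is the image of $(x,u)$ under the time
$-2\Gamma_k(e)$ map of
\begin{equation}\label{e:flow}
\dot x=(1+x^2)\cos\phi,\qquad \dot u=x/\sin\phi .
\end{equation}
After $n\ge0$ impacts on the segments the particle enters the other half-ellipse at
\[
F_{k,n}(x,\phi)=\bigl(-\tilde x+2(h\cot\tilde\phi-n)/c,\ \tilde\phi\bigr).
\]
The map $F=F_{k,n}$ is analytic and preserves $\sin\phi\,dx\,d\phi$. A fixed point
with $|x|<1/c$ gives an orbit of period $2(k+n)$ avoiding the junctions. Near it,
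$T_{a,h}^{2(k+n)}$ is conjugate to $F^2$.

Put $G(x,e)=\Gamma_k(e)-\sigma(x,e)$. We use two kinds of fixed points with $0<x<1/c$:
\begin{itemize}
\item the \emph{symmetric orbits} $Sym(k,n)$, where $\tilde x=x$, that is, $G=0$ and $hu=n+y$;
\item the \emph{shifted orbits} $Sh(k,n)$, where $\tilde x=-x$, that is, $\Gamma_k(e)=0$ and $hu=n$.
\end{itemize}
For both we write $\tr DF=2-4\Delta$, and call the orbit elliptic if $0<\Delta<1$.

Let $\Sigma_k$ be the set $\{G=0,\ 0\le x<1/c\}$. On it we define
\[
\chi=\arctan\frac x\kappa,\quad D=2\kappa^2G_e,\quad Y=2epG_e,\quad z=xY,\quad
Q=\frac1{1-z},\quad A=\frac{2p^2eG_{ee}}{G_e}.
\]
The proof of the next lemma is given in the appendix.

\begin{lemma}\label{l:G}
For $k\ge2$ and $0<e<1$, the following hold on $\Sigma_k$.
\begin{enumerate}
\item $G_e>0$, $\ 0\le A\le 6S/\cos^2\chi$ and $G_eG_{eee}\ge G_{ee}^2$.
\item $D\le (K-E)/e$. If $k=3$, also $D\le3\tanh(K/3)-\pi/4$. Both bounds increase with $e$.
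\item $\chi\le\Gamma_k$ and $-\frac{d}{d\kappa}(\kappa\Gamma_k)\le D$.
\end{enumerate}
\end{lemma}

We have $\Gamma_k(0)=k\arcsin(1/a)-\pi/2$, and $\Gamma_k\to+\infty$ as $e\to1$. So
for $a>a_k$ the function $\Gamma_k$ has a unique zero $e_k$, which is simple, and
$\Sigma_k$ is a curve parametrized by $e$ that starts at $(x,e)=(0,e_k)$. We write
$\kappa_k,u_k$ for the values of $\kappa,u$ at this point, and $\Lambda$ for the
value of $De/(c\kappa)$. For $a_{k-1}<a\le a_k$ the curve starts at $e=0$.

Along $\Sigma_k$ we have
\begin{equation}\label{e:along}
\frac{dx}{1+x^2}=\frac Y2\,d\log e,\qquad (1-z)\,d\log e=2u\,d\phi .
\end{equation}
Hence $\phi$ increases with $e$ as long as $z<1$. Put $g=-dx/du$. Since
$p^2=\kappa^2/(1-e\sin^2\chi)$ and $u=\kappa/(\sqrt e\cos\chi)$, we get
\begin{equation}\label{e:zg}
z=\frac{De\tan\chi}{\sqrt{1-e\sin^2\chi}},\qquad
0<g=euQY\le\frac{DQe^{3/2}}{\cos^2\chi}.
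\end{equation}

Where $z<1$ we regard $\ell=x\sin\phi$ as a function of $\phi$ on $\Sigma_k$, and
primes denote $\phi$-derivatives. Set
\[
m=f/\ell,\qquad \rho=\ell''+\ell,\qquad \lambda=\ell'-u\ell=g/\sin\phi .
\]
At a symmetric orbit we also set
\begin{equation}\label{e:eta}
\begin{gathered}
\eta=\frac{h\sin\phi+n\cos\phi}{c}=\ell\tan\phi+\frac n{cp},\qquad
M=\ell'+\eta=\frac{g+h/c}{\sin\phi},\\
W=\frac{nx}{c\kappa^2},\qquad C=1-\Delta .
\end{gathered}
\end{equation}

\begin{proposition}\label{p:trace}
For a symmetric orbit with $z<1$,
\[
\Delta=\frac{M}{m+\ell'}>0,\qquad C=\frac{m-\eta}{m+\ell'}=(1-z)(1-W)\cos^2\chi .
\]
In particular the orbit is elliptic if and only if $W<1$.
\end{proposition}

\begin{proof}
Let $L(\phi,e)=\sqrt{e-\sin^2\phi}$ and $\theta(\phi,e)=\sigma(L/\sin\phi,e)$. Then
$\theta_\phi=-1/L$, and on $\Sigma_k$ we have
$\theta_e-d\Gamma_k/de=(1-z)/(2epx)\ne0$. So the equation
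$\theta(\phi,e)+\theta(\tilde\phi,e)=2\Gamma_k(e)$ locally determines $e$. By
preservation of area there is a symmetric function $\SSS(\phi,\tilde\phi)$ with
$d\SSS=-L(\phi,e)d\phi-L(\tilde\phi,e)d\tilde\phi$. The orbits of $F$ are the
critical sequences of the action
\begin{equation}\label{e:action}
\sum_j\ \SSS(\phi_j,\phi_{j+1})+\frac2c\,(h\sin\phi_j+n\cos\phi_j).
\end{equation}
At $(\phi+d,\phi-d)$ the implicit equation gives
$e=S+\ell^2+f(f+\ell\ell')\ell^{-2}d^2+O(d^4)$. Moreover
\[
L_\phi=-\frac fL,\qquad L_{\phi e}=\frac f{2L^3},\qquad
L_{\phi\phi\phi}=\frac{4f}L-\frac{3ff'}{L^3}-\frac{3f^3}{L^5}.
\]
Integrating $\partial_d\SSS=L(\phi-d,e)-L(\phi+d,e)$, we obtain
\begin{equation}\label{e:S}
\begin{gathered}
\SSS(\phi+d,\phi-d)=\SSS_0+md^2+\SSS_2d^4+O(d^6),\\
\SSS_0'=-2\ell,\qquad \SSS_2=\frac{mm'}{4\ell}-\frac m3 .
\end{gathered}
\end{equation}
Let $\xi_j$ be the deviation of $\phi_j$ from the fixed point, and put
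$\bar\xi=(\xi_j+\xi_{j+1})/2$ and $d=(\xi_j-\xi_{j+1})/2$. The quadratic part of
the action is $\sum md^2-\ell'\bar\xi^2-\eta\xi_j^2$. Thus the eigenvalues
$e^{\pm i\omega}$ satisfy $\Delta=\sin^2(\omega/2)=M/(m+\ell')$. Finally,
$m-\eta=(\kappa^2-nx/c)/(xp)$ and $m+\ell'=(1+x^2)pQ/x$.
\end{proof}

For a shifted orbit we have $x^2=e_k(u^2-u_k^2)$. By (\ref{e:flow}), the passage
through the half-ellipse has a unipotent derivative with
$\partial\tilde u/\partial x=-2Dx^2\sin\phi/\kappa_k^2$. Hence
\begin{equation}\label{e:sh}
\Delta=\frac{\Lambda h}{\kappa_k}\,(u^2-u_k^2)\sin\phi,\qquad u=n/h>u_k .
\end{equation}

The orbit $Sym(2,n)$ is the pantographic orbit $Pan(n,a,h)$ of \cite{cmop,op}. Its
two impacts on a half-ellipse are joined by a vertical chord. Put $\beta=\phi/2$
and $\Omega=\sqrt{1+c^2\sin^2\beta}$. Relative to the centre of the half-ellipse,
the upper impact is at $(a^2\sin\beta,\cos\beta)/\Omega$. Therefore
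\begin{equation}\label{e:pan}
\begin{gathered}
\ell=\frac{\sin\beta\,(1-c^2p)}{c\,\Omega}=\frac{\sin\beta\,(2\Omega^2-a^2)}{c\,\Omega},
\qquad \rho=\frac{3a^4\sin\beta}{4c\,\Omega^5},\\
\frac{\ell'}{\sin\phi}=\frac{\Omega-1/(2\Omega)-a^2/(4\Omega^3)}{\sqrt{\Omega^2-1}} .
\end{gathered}
\end{equation}
Since $\Sigma_2$ is a graph over $\phi$, (\ref{e:along}) shows that $z<1$ on it. At
$x=0$ we have $\ell'=De$, so for $k=2$ and $a>\sqrt2$,
\[
\kappa_2=c^{-2},\qquad u_2=(c^4-1)^{-1/2},\qquad \Lambda=c-1/c .
\]
The length $h=(n+y)\tan\phi$ increases with $\phi$. For $n=0$ we have
$\kappa^2=p^2(1-h^2/c^2)$ and $W=0$. Thus $Pan(0,a,h)$ is elliptic for all $h<c$.

The next two propositions show that, for $k\ge3$ and for $k=2$ respectively, the
intervals of ellipticity leave essentially no gaps.

\begin{proposition}\label{p:k3}
Let $k\ge3$, $a_k<a\le a_{k+1}$, $n\ge1$ and $n<hu_k\le n+1$. Then there is an
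elliptic orbit $Sym(k,n)$. It depends analytically on $h$ and tends to the initial
point of $\Sigma_k$ as $hu_k\to n$. On the arc of $\Sigma_k$ between these two
points the following bounds hold.
\[
\begin{array}{l|cc|ccccc}
 & e_k\le e_* & c\kappa_k\ge\nu_* & e\le & D\le D_* & \chi<\chi_* & z\le & W\le\\ \hline
k=3 & 0.722 & 1.27 & 0.913 & 1.34 & 0.54 & 0.85 & 0.98\\
k\ge4 & 0.62 & 1.85 & 0.868 & 1.52 & 0.40 & 0.60 & 0.67\\
k\ge6,\ n\ge2 & 0.47 & 3.17 & 2/3 & 1.16 & 0.16 & 0.13 & 0.27
\end{array}
\]
\end{proposition}

The proof is in the appendix.

\begin{proposition}\label{p:k2}
Let $\sqrt2<a\le2$, and let $\delta=hu_2-n\in(0,1)$ with $n\ge0$.
\begin{enumerate}
\item If $n=0$ and $h<c$, or if $n\ge1$ and $\delta\le5/8$, then $Pan(n,a,h)$ is elliptic.
\item In all other cases $Sh(2,n+1)$ exists and has $0<\Delta<0.99$, except possibly
when $1.7\le c\le h\le2$.
\end{enumerate}
\end{proposition}

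\begin{proof}
1. We only need to treat $n\ge1$. Since $c^2\kappa^2=c^2p^2-y^2S$, it suffices to
show that $y(n+y)<c^2p^2$. Put $s=c^2p\in(0,1)$. By (\ref{e:pan}),
\[
y=\frac{1-s}{\sqrt{c^2+2+s(2-s)/c^2}},\qquad\text{so}\qquad
0.433\,(1-s)\le y\le\frac{1-s}{\sqrt{c^2+2}} .
\]
From $u/u_2\le s$ we get $n+y\le s(n+\delta)$. This gives
$(n+y)(1-s)\le s(\delta-y)$. It also gives $s\ge(1+y)/(1+\delta)$, whence $s>0.69$.
Therefore
\[
\frac{y(n+y)}{c^2p^2}\le\frac{c^2}{\sqrt{c^2+2}}\,\frac{\delta-y}{s}
\le\frac3{\sqrt5}\Bigl(0.433+\frac{0.192}{0.69}\Bigr)<1 .
\]

2. For $Sh(2,n+1)$ we have $y^2=((u/u_2)^2-1)/c^2$. If $n\ge1$, then
$u/u_2=(n+1)/(n+\delta)\le16/13$. So $y<1$, and by (\ref{e:sh})
\[
\Delta\le\Lambda(1-\delta)(1+u/u_2)\le\tfrac2{\sqrt3}\cdot\tfrac38\cdot\tfrac{29}{13}<0.97 .
\]
If $n=0$ and $h\ge c$, then $y^2\le(c^4-c^2-1)/c^4<1$ and
\[
\Delta=\frac{c(c^2-1)}{\sqrt{1+h^2}}\Bigl(1-\frac{h^2}{c^4-1}\Bigr).
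\]
This decreases with $h$. At $h=c$ it equals $c(c^4-c^2-1)/a^3$, which is less than
$0.99$ for $c\le1.7$. At $h=2$ it is less than $0.78$ for $c\le\sqrt3$.
\end{proof}

\section{Existence of elliptic islands}

We rely on two classical results \cite{mos,sm}.

\smallskip\noindent{\bf Twist Theorem.} {\em Let an analytic area preserving map
have a fixed point with eigenvalues $e^{\pm i\omega}$, where $e^{ij\omega}\ne1$ for
$1\le j\le4$. If its first Birkhoff coefficient is not zero, the point is stable.}

\smallskip\noindent{\bf Small Twist Theorem.} {\em Let $v(I)$ be smooth, with
$dv/dI\ne0$ on a compact interval. There are $l$ and $\epsilon_0>0$ with the
following property, for all $t\in(0,1]$ and $\omega\in\mathbb R$. If
$\|R_1\|_{C^l}+\|R_2\|_{C^l}<\epsilon_0$ and the map
\[
(\vartheta,I)\mapsto(\vartheta+\omega+tv(I)+tR_1,\ I+tR_2)
\]
takes every essential closed curve to a curve that meets it, then the map has an
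essential invariant curve with irrational rotation number.}

\smallskip
For an elliptic fixed point of $F$, the resonances excluded in the first theorem
are $\Delta=1/2$ and $\Delta=3/4$. For $2$-periodic billiard orbits the first
Birkhoff coefficient was computed in \cite{op2}; see also \cite{jz}. We compute it
for all symmetric orbits by the Lindstedt method. Put
\[
N=S+n/y=f\eta/\ell,\qquad B=\Delta(\ell-m'),\qquad P=m\Delta/\ell-B/M .
\]
Using $m\ell=f$ and $m\Delta=\eta+C\ell'$, one finds
\begin{equation}\label{e:BP}
B=\frac\Delta\ell\,(e+m\lambda)\ge\frac{N\lambda}f,\qquad
fP=\frac m{m+\ell'}\Bigl(\frac ny+\kappa^2\Bigr),
\end{equation}
where the inequality holds for elliptic orbits.

\begin{lemma}\label{l:twist}
For an elliptic symmetric orbit with $z<1$ and $\Delta\ne1/2,3/4$, the first
Birkhoff coefficient is a non zero multiple of
\begin{equation}\label{e:T}
\TT=C^2\Bigl(\frac{3\rho^2}M-\rho'\Bigr)-5CM-2C\rho P-B\Bigl(\frac{4\eta}\ell-P\Bigr)
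-\frac{4(\Delta B-C^2\rho)^2}{M(3-4\Delta)} .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{e:S}), the cubic and quartic terms of the action (\ref{e:action}) are
\[
-\tfrac13\ell''\bar\xi^3+m'\bar\xi d^2-\tfrac13\ell\,\xi_j^3,\qquad
-\tfrac1{12}\ell'''\bar\xi^4+\tfrac12m''\bar\xi^2d^2+\SSS_2d^4+\tfrac1{12}\eta\,\xi_j^4 .
\]
The Birkhoff normal form provides sequences
\[
\xi_j=\epsilon\cos\psi_j+\epsilon^2(x_0+x_2\cos2\psi_j)+O(\epsilon^3),\qquad
\psi_{j+1}-\psi_j=\tilde\omega=\omega+\tau\epsilon^2,
\]
which solve the equations of motion up to $O(\epsilon^4)$. Here $\tau$ is the first
Birkhoff coefficient, up to normalization. There is no term in $\sin2\psi_j$
because the action is reversible.

The Fourier components of the equations of motion are the derivatives, with respect
to the amplitudes, of the action averaged over $\psi$. To fourth order this average
is
\[
\frac{\epsilon^2}2\Bigl((m+\ell')\sin^2\frac{\tilde\omega}2-M\Bigr)
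+\epsilon^4\Bigl(\frac q{32}+\frac{b_0x_0}2-Mx_0^2+\frac{b_2x_2}4+\frac{M(3-4\Delta)}2x_2^2\Bigr),
\]
where
\begin{align*}
q&=-\ell'''C^2+2m''C\Delta+12\SSS_2\Delta^2+\eta,\\
b_0&=m'\Delta-\ell''C-\ell=-(B+C\rho),\\
b_2&=m'\Delta(3-2\Delta)-\ell''C(1-2\Delta)-\ell=(3-4\Delta)b_0-2(\Delta B-C^2\rho).
\end{align*}
At the critical point in $(x_0,x_2)$, the coefficient of $\epsilon^4$ is $\TT/32$ with
\[
\TT=q+\frac1M\Bigl(2b_0^2-\frac{b_2^2}{3-4\Delta}\Bigr).
\]
Stationarity in $\epsilon$ then gives $4(m+\ell')\tau\sin\omega=-\TT$.

It remains to simplify $\TT$. Differentiating $m\ell=f$ twice gives
$m''=-(2m'\ell'+m\rho)/\ell-3m$. Hence
\[
q=-C^2\rho'-5CM+\frac{B(m\Delta-4\eta)-2m\Delta C\rho}{\ell}.
\]
Also
\[
2b_0^2-\frac{b_2^2}{3-4\Delta}=-B^2+2BC\rho+3C^2\rho^2-\frac{4(\Delta B-C^2\rho)^2}{3-4\Delta}.
\]
These two identities give (\ref{e:T}).
\end{proof}

Recall from \cite{op} that for $a>\alpha_n^1=\sqrt{(2n+2)/(n+2)}$ the orbit
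$Pan(n,a,h)$ is elliptic, in the sense $0<\Delta<1$, for $h$ in an interval
$(h_n^0,h_n^1)$. Here $h_n^0=0$ if $a\le\sqrt2$, and $h_n^0=n/u_2$ otherwise. On
this interval $x>0$. Also $e<1$, because the formula
$m-\eta=(\kappa^2-nx/c)/(xp)$ shows that $\Delta$ reaches $1$ no later than $e$ does.

\begin{theorem}\label{t:pan}
For every $n\ge0$ and $a>\alpha_n^1$, the orbit $Pan(n,a,h)$ is stable for all but
finitely many $h\in(h_n^0,h_n^1)$.
\end{theorem}

\begin{proof}
By (\ref{e:eta}) and (\ref{e:pan}), $\Delta$ and $\TT$ are algebraic functions of
$e^{i\beta}$. So it is enough to show that $\Delta$ is not constant and that
$\TT\not\equiv0$.

Continue them to a complex point $\phi_*$ with $\cos\phi_*=1+2/c^2$. This is a
simple zero of $\Omega^2$, and $t=\tan\phi_*$ is finite and non zero. With
$\zeta=\phi-\phi_*$, the function $\ell$ is asymptotic to a non zero multiple of
$\zeta^{-1/2}$, and
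\[
\eta\sim t\ell,\quad M\sim-\frac\ell{2\zeta},\quad C\sim2t\zeta,\quad
\rho\sim\frac{3\ell}{4\zeta^2},\quad\rho'\sim-\frac{15\ell}{8\zeta^3},\quad
B=O(\ell),\quad P=O(\zeta).
\]
Thus $\Delta$ is not constant. The first term of (\ref{e:T}) is asymptotic to
$-6t^2\ell/\zeta$ and the others are $O(\ell)$, so $\TT\not\equiv0$.
\end{proof}

The same conclusion holds for the other two families.

\begin{lemma}\label{l:finite}
For fixed $a$ and $n$, the orbits of Proposition~\ref{p:k3} and of
Proposition~\ref{p:k2}(2) are stable for all but finitely many $h$.
\end{lemma}

\begin{proof}
For $Sym(k,n)$, the functions $\Delta$ and $\ell^2(3-4\Delta)\TT$ are analytic in
$h$ on the closed interval $n\le hu_k\le n+1$. At its left end $\ell=0$. There
$\Delta=0$, while (\ref{e:BP}) and (\ref{e:T}) give
$\ell^2\TT\to-3M\ell'\eta\ne0$. So each of $\Delta=1/2$, $\Delta=3/4$ and $\TT=0$
occurs only finitely often.

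For $Sh(2,n+1)$, the first Birkhoff coefficient multiplied by $3-4\Delta$ is
analytic in $h$ wherever $0<\Delta<1$. Since $\Delta<0.99$, it suffices to show that
it does not vanish as $hu_2\uparrow n+1$, where $\Delta\to0$.

Let $\epsilon\to0$ be the $x$-coordinate of the orbit. Put $x=\epsilon X$ and
$u=(n+1)/h+\epsilon^2Z$. Then
\[
e-e_2=\epsilon^2e_2\,(X^2-1-2e_2u_2Z)+O(\epsilon^4).
\]
By (\ref{e:flow}), $F=\mathrm{id}+\epsilon\mathcal X+O(\epsilon^2)$ analytically in
$\epsilon$, where $\mathcal X$ is the Hamiltonian field of
\[
\frac hc\,Z^2+\frac{D\sqrt{e_2}}{4\kappa_2^2}\,(X^2-1-2e_2u_2Z)^2 .
\]
A canonical change $Z\mapsto Z+\mathrm{const}\cdot(X^2-1)$ turns this into a
positive combination of $Z^2$ and $(X^2-1)^2$. This is the double well, whose first
Birkhoff coefficient $\tau_0$ at $X=1$ is not zero. The $3$-jet of $F$ at its fixed
point is the time $\epsilon$ map of a jet of vector field that tends to the jet of
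$\mathcal X$. So the coefficient of $F$ is $\epsilon(\tau_0+o(1))\ne0$.
\end{proof}

To remove all exceptions we need the sign of $\TT$. The following criterion is
proved in the appendix.

\begin{proposition}\label{p:crit}
Suppose that an orbit $Sym(k,n)$, with $k\ge2$, satisfies
\[
e\le\tfrac23,\qquad\chi\le0.16,\qquad g\le\frac{3h}{2c},\qquad y\le\tfrac3{10}\,n,\qquad\Delta<\tfrac12 .
\]
Then $\TT<0$, and the orbit is stable.
\end{proposition}

For long stadia we can also pass through the resonances.

\begin{proposition}\label{p:large}
For every $a>\sqrt2$ there is an elliptic island for all sufficiently large $h$.
\end{proposition}

\begin{proof}
Choose $k$ with $a_k<a\le a_{k+1}$. For $k=2$ we have $\Lambda=c-1/c\le2/\sqrt3$.
For $k\ge3$ we have $\Lambda\le D_*e_*/\nu_*<1$. Since $4\Lambda<4.7$, for each
large $h$ we can choose $n$ such that
\[
b=4\Lambda(hu_k-n)\in[-0.8,\,3.9].
\]
Put $\epsilon^2=c\kappa_k^2/(2hD\sqrt{e_k})$, with $D$ evaluated at $(0,e_k)$. Use
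the coordinates $x=\epsilon X$ and $2(hu-n)/c=\epsilon Z$. On compact sets,
\[
e-e_k=e_k\epsilon^2(X^2+b)+O(\epsilon^3).
\]
By (\ref{e:flow}), the passage through the half-ellipse changes $x$ by
$O(\epsilon^2)$ and $u$ by $-D(e-e_k)x/(\kappa_k^2\sqrt{e_k})+O(\epsilon^4)$. Hence,
with all derivatives and uniformly in $b$, the map $F_{k,n}$ is $O(\epsilon)$-close to
\[
\Phi_b(X,Z)=(X+Z_1,Z_1),\qquad Z_1=Z-bX-X^3 .
\]
The orbits of $\Phi_b$ satisfy $X_{j+1}+X_{j-1}=(2-b)X_j-X_j^3$.

We claim that, for each $b\in[-0.8,3.9]$, $\Phi_b$ or $\Phi_b^4$ satisfies the
hypotheses of the Small Twist Theorem on some annulus around a fixed point. For a
recurrence $\xi_{j+1}+\xi_{j-1}=\mu\xi_j+q\xi_j^2-\xi_j^3$ with $|\mu|<2$, the
Lindstedt method shows that the first Birkhoff coefficient is a non zero multiple of
\[
\frac{q^2(2\mu+1)}{2(2-\mu)(\mu+1)}-\frac34 .
\]
\begin{itemize}
\item If $b<0$, use the fixed point $X=\sqrt{-b}$. It has $\mu=2+2b\in[0.4,2)$ and
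$q^2=9(2-\mu)/2$. There is no resonance of order at most $4$, and the expression
above is positive.
\item If $b>0$ and $b\ne2$, use the origin, where $q=0$. The normal form to third
order is a non degenerate twist. This includes $b=3$, because an odd map has no
resonant quadratic term.
\item If $b=2$, then $\Phi_b^4$ sends $(X_0,X_1)$ to $(X_0+2X_1^3,\,X_1-2X_0^3)$ up
to higher order terms. The leading part is the Hamiltonian field of $(X_0^4+X_1^4)/2$.
\item If $b=0$, give $X$ and $Z$ the weights $1$ and $2$. The leading part of
$\Phi_b-\mathrm{id}$ is then the Hamiltonian field of $Z^2/2+X^4/4$.
\end{itemize}
In the last two cases the level curves are closed and, by homogeneity, the frequency
has non zero derivative with respect to the action. Rescaling and passing to
action-angle variables proves the claim in all four cases.

The smallness hypothesis is open, and $F_{k,n}$ has the intersection property
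because it preserves an area form on a disc. Since $[-0.8,3.9]$ is compact, for all
large $h$ the map $F_{k,n}^4$ has an invariant curve bounding an island.
\end{proof}

\section{Parameters for which islands exist}

\subsection{The case $a<\sqrt2$}

Here the bound $H(a)$ of \cite{cmop} is the largest of the finitely many numbers
$h_n^1$, and all $h_n^0$ vanish. By Theorem~\ref{t:pan}, there is a stable
pantographic orbit for all but finitely many $h<H(a)$.

\subsection{The case $a\ge4$}

\begin{theorem}\label{t:four}
If $a\ge4$, then for every $h>0$ the elliptical stadium has a stable periodic
orbit. In particular it has an elliptic island and is not ergodic.
\end{theorem}

\begin{proof}
Suppose first that $h\le c/2$, and consider $Pan(0,a,h)$. Since $\ell>0$, we have
$p<c^{-2}\le1/15$ and $8\le a^2/2\le\Omega^2\le a^2$. Then (\ref{e:pan}) gives
\[
\sqrt{1-\Omega^{-2}}\le\frac{\ell'}{\sin\phi}<1,\qquad
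0<\rho\le\frac3{ac}<0.2,\qquad|\rho'|\le2\rho\cot\beta<0.5 .
\]
In particular $M>\ell'>0.9$. For $n=0$ we have $\eta=(h/c)\sin\phi$ and
$m=(c/h)\sin\phi$, so the inequality $\ell'<\sin\phi$ yields $\Delta<h/c\le1/2$.

By (\ref{e:BP}), $B>0$, $P>0$ and $f(4\eta/\ell-P)\ge4S-p^2>0$. Hence
\[
\TT\le C\,(3\rho^2/M+|\rho'|-5M)<0,
\]
and the orbit is stable.

Suppose now that $h>c/2$. Choose $k$ and $n$ with $a_k<a\le a_{k+1}$ and
$n<hu_k\le n+1$. Then $k\ge6$, so $e_k\le0.47$ and
\[
hu_k>\tfrac12\sqrt{15}\,\sqrt{0.53/0.47}>2 .
\]
Thus $n\ge2$, and the last row of the table in Proposition~\ref{p:k3} applies. It gives
\[
C\ge0.87\cdot0.73\cdot\cos^2(0.16)>\tfrac12 .
\]
By (\ref{e:zg}) it also gives $g\le3/4<3h/(2c)$ along the whole arc. Integrating,
\[
y\le\tfrac32\,h(u_k-u)\le\tfrac32(1-y),
\]
so $y\le3/5\le3n/10$. Proposition~\ref{p:crit} shows that $Sym(k,n)$ is stable.
\end{proof}

\subsection{The case $\sqrt2\le a<4$}

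\begin{theorem}\label{t:all}
For every $a\ge\sqrt2$, the elliptical stadium has an elliptic island for all but
finitely many $h>0$. If $a=a_k$ for some $k\ge2$, in particular if $a=\sqrt2$ or
$a=2$, it has infinitely many stable periodic orbits for every $h>0$.
\end{theorem}

\begin{proof}
Let $a=a_k$. Then $\Gamma_k(0)=0$, so near the beginning of $\Sigma_k$ we have
$x,\chi=O(e)$ and $u\sim e^{-1/2}$. For fixed $h$ and every large $n$, the equation
$hu=n+y$ has a solution with $e\sim h^2/n^2$. There $z$, $g$, $y$ and $W$ tend to
$0$ as $n\to\infty$, and so does $\Delta$. By Proposition~\ref{p:crit}, $Sym(k,n)$ is
stable for all large $n$.

Now let $a_k<a<a_{k+1}$ with $k\ge2$. By Proposition~\ref{p:large}, we only need to
consider finitely many intervals $n<hu_k<n+1$.

Suppose $k\ge3$. For $n\ge1$ we apply Proposition~\ref{p:k3} and
Lemma~\ref{l:finite}. For $n=0$ we have $h<1/u_k<1.62<c$, and we apply
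Theorem~\ref{t:pan} to $Pan(0,a,h)$.

Suppose $k=2$. Proposition~\ref{p:k2}, Theorem~\ref{t:pan} and Lemma~\ref{l:finite}
leave only the region $1.7\le c<\sqrt3$, $c\le h\le2$. There we use $Sym(3,4)$. We
have $0<\Gamma_3(0)<0.025$. Follow $\Sigma_3$ from $e=0$ as long as $hu>4+y$ and
$\chi<0.16$. On this arc $S<1/5$, so $e<0.21$, $\kappa>0.888$ and $D<0.86$. By
Lemma~\ref{l:G}(3),
\[
\chi\le\frac{0.025+0.86\,(1-\kappa)}{\kappa}<0.14 .
\]
Hence the arc ends at a point where $hu=4+y$. At this point $z<0.03$, $y<0.25$,
$g<0.1$ and $W<0.38$, so $C>1/2$. Proposition~\ref{p:crit} applies.
\end{proof}

\noindent{\bf Remark:} The exceptional values in Theorem~\ref{t:pan} do occur. Let
$a\ge4$ and $\Delta=3/4$. Then $B\ge\frac34\sqrt e>0.7$ and $\rho<0.2$, so
$b_2=\frac18\rho-\frac32B\ne0$. The resonant quadratic term cannot be removed, and
the pantographic orbit is unstable \cite{sm}. We do not know whether there are
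exceptional values in Theorem~\ref{t:all}. The threshold $4$ in Theorem~\ref{t:four}
comes from our estimates, and we have no reason to think that it is sharp.

\section{Appendix}

Besides elementary functions, we use the following numerical values:
\[
K(0.47)<1.830,\qquad K(0.62)<1.973,\qquad K(0.913)<2.645,
\]
and $(K-E)/e<0.86,\ 1.16,\ 1.52$ at $e=0.21,\ 2/3,\ 0.868$ respectively.

\subsection{Proof of Lemma~\ref{l:G}}

Put $\alpha=\arctan(1/c)$, $d(\vartheta)=\sqrt{1-e\cos^2\vartheta}$ and
\[
\mu=k\,\mathbf 1_{[0,\alpha]}-\mathbf 1_{[0,\arctan x]}-\mathbf 1_{[0,\pi/2]} .
\]
Then $G=\int\mu/d$. The function $\mu$ is non negative on $[0,\alpha]$ and equals
$-1$ on $(\alpha,\pi/2]$. So on $\Sigma_k$ the primitive
$\Phi(\vartheta)=\int_0^\vartheta\mu/d$ is non negative, is not identically zero, and
vanishes at $0$ and $\pi/2$.

The function $X=e\cos^2\vartheta/d^2$ decreases from $e/\kappa^2$ to $0$.
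Differentiating under the integral and integrating by parts,
\[
eG_e=\tfrac12\!\int\!\Phi\,|dX|,\qquad e^2G_{ee}=\tfrac32\!\int\! X\Phi\,|dX|,\qquad
e^3G_{eee}=\tfrac{45}8\!\int\! X^2\Phi\,|dX| .
\]
Item 1 follows from the Cauchy--Schwarz inequality and the identity
$p^2e/\kappa^2=S/\cos^2\chi$.

Since $d^2=\sin^2\vartheta+\kappa^2\cos^2\vartheta$ and $G=0$, we have
$D=-\int\mu\sin^2\vartheta/d^3$. In the variable $t=\int_0^\vartheta1/d$ we have
$\sin\vartheta/d=\sn t$. With $I(t)=\int_0^t\sn^2$, this gives
\[
D=I(K)+I(\Gamma_k)-kI\bigl((K+\Gamma_k)/k\bigr).
\]
For fixed $e$, the right side decreases as a function of $\Gamma_k$ as long as
$\Gamma_k\le(K+\Gamma_k)/k$. This condition holds because $x<1/c$. Hence
$D\le I(K)-kI(K/k)$. Now $I(K)=(K-E)/e\le K-\pi/4$, and $\sn t\ge\tanh t$ on $[0,K]$.
This proves item 2.

Finally, $\chi$ is the amplitude of $\Gamma_k$, so $\chi\le\Gamma_k$. Also
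$\partial_\kappa(\kappa/d)=\sin^2\vartheta/d^3$, so
$-\frac d{d\kappa}(\kappa\Gamma_k)=D-I(\Gamma_k)\le D$. \qed

\subsection{Proof of Proposition~\ref{p:k3}}

We begin with the first two columns. At $e=e_k$ we have $\sigma_1=K/k$, so
$c\kappa_k=\cs(K/k)$.

Let $k=3$ and $s=\sn\sigma_1$. Then $\sn2\sigma_1=\cd\sigma_1=c/a$. The duplication
formula gives $2s(1-es^2)=1-es^4$, and $1-es^2=a^2(1-s^2)/c^2$. Hence $s=1-1/a$ and
\[
c\kappa_3=\frac{\sqrt{2a-1}}{a-1}.
\]
This decreases with $a$. Its value at $a_4$ gives $c\kappa_3>1.274$ and $e_3<0.722$.

Let $k\ge4$. We have $\arctan(1/c)\ge\pi/(2k+2)$. Let $w_k$ be the mean of $\cos^2$
on $[0,\pi/(2k+2)]$. By Jensen's inequality,
\[
k\sigma_1\ge\frac{k\pi}{2k+2}\,(1-w_ke)^{-1/2}.
\]
The right side increases with $k$. It exceeds $1.986$ for $(k,e)=(4,0.62)$ and
$1.835$ for $(k,e)=(6,0.47)$. So $\Gamma_k(e_*)>0$, that is, $e_k<e_*$. Then
$c\kappa_k\ge\cot(K(e_*)/k)\ge\nu_*$.

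Now follow $\Sigma_k$ from its initial point as long as $z<1$, $\chi<\chi_*$ and
$hu>n+y$. On this arc $u\le u_k$ and $(n+y)u_k/u\le n+1$. In particular $y$ stays
below $1$. Put
\[
\nu=c\kappa_k,\qquad r=\kappa_k/\kappa,\qquad R=\sqrt{1+(r^2-1)/e_k}\ge r .
\]
Then $u_k/u=R\cos\chi\ge1$ and $y=\nu\tan\chi/r$, so
\begin{equation}\label{e:C}
n\,(R\cos\chi-1)+\nu\,\frac Rr\,\sin\chi\le1 .
\end{equation}

Let $n_*=1$ in the first two rows and $n_*=2$ in the third. Then (\ref{e:C}) also
holds with $n_*$ in place of $n$. Since $(n_*+1)\tan(\chi_*/2)\le\nu_*$, it implies
$R\le1+1/n_*$. As $e/(1-e)=R^2e_k/(1-e_k)$, this gives the bound on $e$.
Lemma~\ref{l:G}(2) then gives $D\le D_*$. Integrating Lemma~\ref{l:G}(3), we get
\[
r\ge1+\chi/D_* .
\]

The left side of (\ref{e:C}) increases with $r$ and $\nu$, and decreases with $e_k$.
At
\[
(n,\chi,r,e_k,\nu)=(n_*,\ \chi_*,\ 1+\chi_*/D_*,\ e_*,\ \nu_*)
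\]
it exceeds $1.02$ in each of the three rows. So $\chi$ does not reach $\chi_*$, and
(\ref{e:zg}) gives the bound on $z$. The arc must therefore end at a point where
$hu=n+y$, which is the orbit $Sym(k,n)$. It depends analytically on $h$, also at
$hu_k=n$, because $\frac d{du}(hu-y)=h+cg>0$.

Finally, $W=nr\tan\chi/\nu$. Eliminating $n$ from (\ref{e:C}),
\[
\nu\,\bigl[W(R\cos^2\chi-\cos\chi)+R\sin^2\chi\bigr]\le r\sin\chi .
\]
The bracket is at least $\min(W,1)(R-\cos\chi)$. The quotient $r/(R-\cos\chi)$
decreases with $r$. Also $R\ge1+(r-1)/\sqrt{e_*}$ and $1-\cos\chi\ge0.48\chi^2$.
Therefore
\[
\min(W,1)\le\frac{1+\chi/D_*}{\nu_*\bigl(1/(D_*\sqrt{e_*})+0.48\chi\bigr)} .
\]
The right side is monotone in $\chi$. Its values at $0$ and $\chi_*$ give the last
column. The orbit is elliptic by Proposition~\ref{p:trace}. \qed

\subsection{Proof of Proposition~\ref{p:crit}}

By Lemma~\ref{l:G} and (\ref{e:zg}), the hypotheses give $D\le1.16$, $z\le0.13$,
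$1\le Q\le1.15$ and $0\le A\le6.2\,S$. Let $\DD=f\,d/d\phi$ along $\Sigma_k$, and put
\[
w=2-3S,\qquad U=w+A,\qquad V=(1+x^2)p^2Q^2Y^2,\qquad\gamma=\DD\log g .
\]
Since $S\le2/3$, we have
\[
0\le w\le2,\qquad0\le U\le2+3.2\,S,\qquad V\le(QDe/\cos^2\chi)^2\le0.85 .
\]

By (\ref{e:along}), $\DD\log e=2p^2Q$ and $\DD x=(1+x^2)p^2QY$. The function $G$
depends on $x$ only through $\sigma$, and $\sigma_x\DD x=G_e\DD e$. Hence
\[
\DD G_e=\Bigl(G_{ee}-\frac{\tan^2\phi}{2e}G_e\Bigr)\DD e,\qquad
\DD G_{ee}=\Bigl(G_{eee}-\frac{3\tan^4\phi}{4e^2}G_e\Bigr)\DD e .
\]
From the first identity we obtain, in turn,
\begin{gather*}
\DD\log Y=QU-S,\qquad\DD\log Q=(Q-1)(QU-S)+V,\\
\gamma=Q^2U+Qw+V-1 .
\end{gather*}
In particular $-1\le\gamma\le5.4$. From the second identity and
$G_eG_{eee}\ge G_{ee}^2$,
\[
\DD A\ge-2SA+Q\bigl((2p^2+S)A-3S^2\bigr)\ge-3QS^2 .
\]
Moreover,
\[
\DD w=-6Sp^2\ge-\tfrac32,\qquad\DD Q\ge-Q(Q-1)S,\qquad\DD V\ge-2S(1+Q)V .
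\]
Therefore
\begin{align*}
\DD\gamma&=Q^2(\DD A+\DD w)+Q\,\DD w+(2QU+w)\,\DD Q+\DD V\\
&\ge-4.02-1.73-1.33-2.44>-10 .
\end{align*}

Since $\rho=g'/\sin\phi=\lambda\gamma/f$, we have
$f^2\rho'/\lambda=\DD\gamma+\gamma^2-w\gamma$. By (\ref{e:eta}),
$\lambda/M=g/(g+h/c)\le3/5$. By (\ref{e:BP}) and $n/y\ge10/3$,
\[
N\ge\tfrac{10}3,\qquad\tfrac{10}3\,C\le fP\le N+1,\qquad
B\Bigl(\frac{4\eta}\ell-P\Bigr)\ge\frac\lambda{f^2}\,N(3N-1).
\]
The last term of (\ref{e:T}) is non positive because $\Delta<3/4$. Dropping it and
the term $-5CM$, we find
\[
\frac{f^2\TT}\lambda\le C^2\bigl(0.8\,\gamma^2+w\gamma+10\bigr)-2C\gamma fP-N(3N-1).
\]
If $\gamma\ge0$, the terms containing $\gamma$ add up to at most
$C^2\gamma(0.8\gamma+2-20/3)\le0$, and the right side is at most $10-30$. If
$-1\le\gamma<0$, the right side is at most $10.8+2(N+1)-N(3N-1)$, which is negative
for $N\ge10/3$.

So $\TT<0$. Since $0<\Delta<1/2$, the Twist Theorem applies. \qed

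\end{document}
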